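\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Compactifications defined by theta gradients]{On the compactifications of $\A_g$ defined by theta gradients and vector-valued modular forms}
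\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grushevsky has asked which compactification of the moduli space of abelian varieties arises when it is mapped to a Grassmannian by the gradients of theta functions. We show that, apart from one case in genus $2$, the closure of the image is not normal, and that its normalisation is the toroidal compactification defined by the sum of the successive minima of a quadratic form. We also treat the same question for Siegel modular forms with values in any irreducible representation, in large weight and level.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $g \geqslant 2$, and let $m$ be a positive multiple of $4$. For $\tau$ in the Siegel upper half-space $\h_g$ and $z \in \C^g$, the theta functions of order $m$ are
\begin{equation*}
\Theta_c(\tau,z) = \sum_{\substack{v \in \Z^g \\ v \equiv c \bmod m}} e\Bigl(\frac{v^\tp \tau v}{2m} + v^\tp z\Bigr) \qquad (c \in (\Z/m\Z)^g),
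\end{equation*}
where $e(x) = \exp(2\pi i x)$. Up to a factor $2\pi i$, their gradients at $z=0$ are the column vectors
\begin{equation} \label{def G}
G_c(\tau) = \sum_{v \equiv c \bmod m} v \, e\Bigl(\frac{v^\tp \tau v}{2m}\Bigr) \in \C^g.
\end{equation}
By Lefschetz's embedding theorem, the $g \times m^g$ matrix $(G_c(\tau))_c$ has rank $g$. Its row space defines a morphism
\begin{equation*}
\Phi_m : \A_g(m,2m) \to \Gr(g, m^g)
\end{equation*}
on the moduli space of principally polarised abelian varieties with level $(m,2m)$ structure (see Section \ref{subsec:notations} for the notations). We denote by $Y_{g,m}$ the closure of its image.

Grushevsky and Salvati Manni have proved that $\Phi_m$ is an embedding for $m>4$ \cite{GSM06}. They have also proved that $\Phi_4$ is an immersion, which is generically injective for $g \geqslant 3$ and has degree $16$ for $g=2$ \cite[Theorems 1 and 3]{GSM04}. In \cite[Open Problem~1]{Gru09}, Grushevsky asks which compactification is induced by $\Phi_m$, that is, what the structure of $Y_{g,m}$ is. He points out that it is not known whether this compactification is toroidal, nor whether $\Phi_m$ is defined on the boundary of the usual toroidal compactifications.

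Our answer involves the following function. Let $\Omega$ be the cone of real positive semidefinite $g \times g$ matrices whose kernel is defined over $\Q$. For $Q \in \Omega$, put
\begin{equation} \label{def mu}
\mu(Q) = \min \Bigl\{ \sum_{j=1}^g v_j^\tp Q v_j \; : \; v_1, \ldots, v_g \in \Z^g \text{ linearly independent} \Bigr\}.
\end{equation}
When $Q$ is positive definite, this is the sum of the successive minima of the quadratic form $Q$.

\begin{thm} \label{thm 1}
The domains of linearity of $\mu$ are the maximal cones of an admissible fan $\Sigma$. Let $\A_g(m,2m)^\Sigma$ be the associated toroidal compactification.
\begin{enumerate}
\item[(a)] The map $\Phi_m$ extends to a finite morphism $\overline{\Phi}_m : \A_g(m,2m)^\Sigma \to Y_{g,m}$.
\item[(b)] If $(g,m) \neq (2,4)$, then $Y_{g,m}$ is not normal, and $\overline{\Phi}_m$ is its normalisation.
\item[(c)] If $g > (m+1)^2$, then $\overline{\Phi}_m$ is not injective.
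\item[(d)] The map $\Phi_m$ does not extend continuously to the perfect cone, the second Voronoi or the central cone compactification.
\end{enumerate}
\end{thm}

In the remark following his problem, Grushevsky raises the same question for modular forms with values in other representations of $\GL_g(\C)$, and describes it as out of reach. Up to a power of the determinant, an irreducible representation of dimension $d>1$ is a Schur module $(\rho, V)$ with $V = \Schur_\nu(\C^g)$, where $\nu = (\nu_1 \geqslant \cdots \geqslant \nu_g)$ is a non-zero partition with $\nu_g=0$. Let $M_k$ be the space of modular forms of weight $\rho \otimes \det^k$ for $\Gamma_g(n)$, where $n \geqslant 3$. For $k$ large, evaluation at any $\tau$ is a surjection $M_k \to V$, and its kernel defines a morphism
\begin{equation*}
\Psi_k : \A_g(n) \to \Gr(\dim M_k - d, M_k).
\end{equation*}
The analogue of \eqref{def mu} is
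\begin{equation} \label{def munu}
\mu_\nu(Q) = \min \sum_{j=1}^d \tr(QT_j).
\end{equation}
Here the minimum is taken over the positive semidefinite half-integral matrices $T_1, \ldots, T_d$ for which $V$ has a basis $\xi_1, \ldots, \xi_d$ with $\xi_j \in \Schur_\nu(\im T_j)$.

\begin{thm} \label{thm 2}
The domains of linearity of $\mu_\nu$ are the maximal cones of an admissible fan $\Sigma_\nu$. Let $n \geqslant |\nu|+2$. For all sufficiently large $k$, the map $\Psi_k$ extends to the toroidal compactification $\A_g(n)^{\Sigma_\nu}$, and identifies it with the normalisation of the closure of the image of $\Psi_k$.
\end{thm}

Both proofs proceed by moving $\tau$ along a path $\tau + itQ$ with a real parameter $t$, and comparing the exponents in the Fourier expansions. It is easy to see that all the Pl\"ucker coordinates decay at least at the rate given by \eqref{def mu} or \eqref{def munu}. The issue is to show that the leading terms do not all cancel, including at the boundary points with a non-trivial abelian part. For this we join two congruent Fourier indices by a one-parameter family, and combine convexity with the vanishing of a finite difference (Lemma \ref{lem separation}).

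Here is how these results relate to earlier work. Scalar modular forms of large weight define the Satake compactification \cite{BB66}. Its blow-up along the boundary was studied by Igusa \cite{Igu67} and leads to the central cone compactification \cite{Nam80}. For the gradients, it is stated in \cite{Gru09} that $\Phi_m$ extends to the partial compactification of torus rank one. Grushevsky and Hulek \cite{GH11} have studied theta gradients on boundary strata of small torus rank, and Fiorentino \cite{Fio11} has studied the case $(g,m)=(2,4)$. We know of no previous description of $Y_{g,m}$ in general. We borrow three classical techniques: the construction of fans from sets of lattice points \cite{Koe60}, \cite[Chap.~II]{AMRT}, the use of Poincar\'e series at the boundary \cite{Igu67}, \cite[Chap.~IV]{AMRT}, and the analysis of singular Fourier coefficients of vector-valued forms \cite{Wei83}.

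\subsection{Notations and definitions.} \label{subsec:notations}

The group $\Gamma_g(n)$ is the kernel of reduction modulo $n$ on $\Sp_{2g}(\Z)$. For $m$ even, $\Gamma_g(m,2m)$ consists of the elements $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$ of $\Gamma_g(m)$ such that the diagonal entries of $b$ and $c$ are divisible by $2m$. These groups are normal in $\Sp_{2g}(\Z)$, and neat in level at least $3$. The corresponding quotients of $\h_g$ are $\A_g(n)$ and $\A_g(m,2m)$. A modular form of weight $\rho$ is a holomorphic map $F : \h_g \to V$ with $F(\gamma\tau) = \rho(c\tau+d)F(\tau)$ for all $\gamma$ in the group.

A symmetric matrix $T$ is half-integral if $2T$ is integral with even diagonal. We write $\im T \subset \C^g$ for its image, and $\langle Q, T \rangle = \tr(QT)$. For a partition $\nu$, we put $|\nu| = \sum_i \nu_i$ and $V_T = \Schur_\nu(\im T) \subset V$. Since $\Schur_\nu$ is a functor, $\rho(u)$ is defined for every $g \times g$ matrix $u$, and is a polynomial of degree $|\nu|$ in $u$.

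The group $\GL_g(\Z)$ acts on $\Omega$ by $Q \mapsto u^\tp Q u$. An admissible fan is a fan of rational polyhedral cones with support $\Omega$ which is stable under this action and has finitely many orbits of cones.

\section{Fans attached to minimal families} \label{sec:fans}

Up to Section \ref{sec:boundary}, we treat the two theorems together. We fix data as in one of the following two cases.
\begin{enumerate}
\item[(A)] $\nu=(1)$, so that $V = \C^g$; $\cT = \{vv^\tp : v \in \Z^g\}$; $\Gamma = \Gamma_g(m,2m)$; $n=m$ and $\ell = 2m$.
\item[(B)] $\nu$ and $n$ are as in Theorem \ref{thm 2}; $\cT$ is the set of positive semidefinite half-integral matrices; $\Gamma = \Gamma_g(n)$ and $\ell=n$.
\end{enumerate}
In both cases $n \geqslant |\nu|+2$, and $\cT$ is stable under $T \mapsto uTu^\tp$ for every integral matrix~$u$.

By a \emph{family} we mean a list of pairs $(T_j, \xi_j)$, $1 \leqslant j \leqslant d$, where $T_j \in \cT$, $\xi_j \in V_{T_j}$, and the $\xi_j$ form a basis of $V$. Let $\cS$ be the set of sums $S = T_1 + \cdots + T_d$ over all families. It is non-empty and stable under $S \mapsto uSu^\tp$ for $u \in \GL_g(\Z)$. Every $S \in \cS$ is positive definite, because $\Schur_\nu(\im S)$ contains a basis of $V$. The functions \eqref{def mu} and \eqref{def munu} are both given by
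\begin{equation*}
\varphi(Q) = \inf_{S \in \cS} \langle Q, S \rangle.
\end{equation*}
A family is \emph{$Q$-minimal} if it attains this infimum. For $S \in \cS$, we put
\begin{equation*}
\sigma_S = \{Q \in \Omega : \langle Q, S \rangle \leqslant \langle Q, S' \rangle \text{ for all } S' \in \cS\}.
\end{equation*}

\begin{lem} \label{lem fan}
Every $Q \in \Omega$ has a $Q$-minimal family. The cones $\sigma_S$ with non-empty interior, together with their faces, form an admissible fan.
\end{lem}

\begin{proof}
By Minkowski's reduction theory, there is a rational polyhedral cone $\cR \subset \Omega$ with non-empty interior whose translates under $\GL_g(\Z)$ cover $\Omega$. Let $Q_1, \ldots, Q_N$ be integral generators of $\cR$. For $S \in \cS$, the vector $(\langle Q_i, S \rangle)_i$ has non-negative integer entries. By Dickson's lemma, there is a finite set $\cS_0 \subset \cS$ such that each of these vectors is componentwise at least that of an element of $\cS_0$. Thus $\varphi = \min_{S \in \cS_0} \langle \cdot, S \rangle$ on $\cR$. It follows that the infimum is attained everywhere, that each $\sigma_S$ meets each translate of $\cR$ in a rational polyhedral cone, and that the $\sigma_S$ with non-empty interior cover $\Omega$.

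Let $\sigma_S$ have non-empty interior. If $\sigma_S \cap u^\tp \cR u$ has non-empty interior, then $uSu^\tp \in \cS_0$. As $S$ is positive definite, this happens for only finitely many $u$. The corresponding translates of $\cR$ cover the interior of $\sigma_S$, since the part left uncovered is open and is contained in countably many nowhere dense sets. Being closed, they cover the convex set $\sigma_S$. Hence $\sigma_S$ is a convex finite union of rational polyhedral cones, and so is itself such a cone. The relation $uSu^\tp \in \cS_0$ also shows that there are finitely many orbits. Finally, $\sigma_S \cap \sigma_{S'}$ is cut out in $\sigma_S$ by the non-negative linear form $\langle \cdot, S'-S \rangle$. It is therefore a face of $\sigma_S$, and likewise of $\sigma_{S'}$.
\end{proof}

This proves the first assertion of both theorems. We write $\Sigma$ for this fan in either case.

For instance, let $g=2$. The three fans in Theorem \ref{thm 1}(d) then coincide, and their maximal cones are the translates of
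\begin{equation} \label{eq principal cone}
\{ p_1 x^2 + p_2 y^2 + p_3 (x-y)^2 : p_1, p_2, p_3 \geqslant 0 \}.
\end{equation}
In case (A), the maximal cones of $\Sigma$ are instead the translates of the cone of forms $ax^2+2bxy+cy^2$ with $|2b| \leqslant \min(a,c)$. It has four rays, spanned by $x^2$, $y^2$ and $x^2 \pm xy + y^2$. In case (B) with $\nu=(2)$, which corresponds to the cotangent bundle, we recover the classical fan. Indeed, on \eqref{eq principal cone}, the three shortest pairwise non-proportional vectors have norms $p_i+p_j$, while $\langle Q, T \rangle \geqslant p_1+p_2+p_3$ for $T$ of rank $2$. Hence $\varphi = 2(p_1+p_2+p_3)$ there.

\section{A separation property for congruent indices} \label{sec:separation}

The next lemma is what prevents cancellation among the leading terms.

\begin{lem} \label{lem separation}
Let $Q \in \Omega$, and let $(T,\xi)$ be a member of a $Q$-minimal family. Let $u = 1+nN$, where $N$ is an integral matrix. Then
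\begin{equation*}
\langle Q, uTu^\tp \rangle \geqslant \langle Q, T \rangle,
\end{equation*}
with equality if and only if $QNT=0$.
\end{lem}

\begin{proof}
Put $T(s) = (1+sN)T(1+sN)^\tp$ and $w(s) = \langle Q, T(s) \rangle$. If $QNT=0$, then $w$ is constant. Otherwise $w$ is a quadratic polynomial whose leading coefficient $\|Q^{1/2}NT^{1/2}\|^2$ is positive. Suppose in this case that $w(n) \leqslant w(0)$. By strict convexity,
\begin{equation} \label{eq lighter}
w(s) < w(0) \qquad (s = 1, \ldots, n-1).
\end{equation}
The vector $\xi(s) = \rho(1+sN)\xi$ lies in $V_{T(s)}$, because $\im T(s) = (1+sN)\im T$. It is a polynomial in $s$ of degree at most $|\nu| \leqslant n-2$, so its finite difference of order $n-1$ vanishes:
\begin{equation*}
\sum_{s=0}^{n-1} (-1)^s \binom{n-1}{s} \xi(s) = 0.
\end{equation*}
Since $\xi(0)=\xi$, some $\xi(s)$ with $1 \leqslant s \leqslant n-1$ lies outside the hyperplane spanned by the other vectors of the family. Replacing $(T,\xi)$ by $(T(s),\xi(s))$ gives another family, and \eqref{eq lighter} contradicts minimality.
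\end{proof}

\section{Fourier series at the boundary} \label{sec:boundary}

Let $X = \Gamma \backslash \h_g$. We denote by $X^*$ its Satake compactification, and by $L$ the ample line bundle of modular forms of weight $1$ on $X^*$. Let $X^\Sigma$ be the toroidal compactification. It is normal, the action of $\Sp_{2g}(\Z)$ extends to it, and it has a morphism $p : X^\Sigma \to X^*$. We need two standard facts.

The first is the local description of $X^\Sigma$ (see \cite[Chap.~III]{AMRT} and \cite{Nam80}). The quotient of the space of complex symmetric matrices by the translations belonging to $\Gamma$ is a torus. Its characters are
\begin{equation*}
q^S = e(\tr(S\tau)/\ell),
\end{equation*}
with $S$ integral in case (A) and half-integral in case (B). Up to the action of $\Sp_{2g}(\Z)$, every point of $X^\Sigma$ has the form
\begin{equation} \label{eq y}
y = \lim_{t \to +\infty} (\tau + itQ), \qquad \tau = \begin{pmatrix} \tau_1 & \tau_2 \\ \tau_2^\tp & \tau_3 \end{pmatrix} \in \h_g, \qquad Q = \begin{pmatrix} 0 & 0 \\ 0 & Q_3 \end{pmatrix}.
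\end{equation}
Here the diagonal blocks have sizes $h$ and $r$, with $h+r=g$, and $Q_3$ is positive definite. Let $\sigma \in \Sigma$ be the cone containing $Q$ in its relative interior. The point $y$ depends only on $\tau$ and $\sigma$, and it runs through a stratum of $X^\Sigma$ as $\tau$ varies. Since $\Gamma$ is neat, $X^\Sigma$ is isomorphic near $y$ to the affine toric variety of $\sigma$. The point $p(y)$ is the class of $\tau_1 \in \h_h$, and the constant function $1$ on $\h_g$ gives a generator of $L$ near it.

The second fact is Tai's theorem (\cite[Chap.~IV, \S 2]{AMRT}, see also \cite[Chap.~V, \S 5]{FC90}). The function $\varphi$ is a polarisation function for $\Sigma$: it is invariant, concave, positive on $\Omega \setminus \{0\}$ and integral on integral matrices, and its domains of linearity are the maximal cones. Let $\cI$ be the associated invertible ideal sheaf on $X^\Sigma$, which is generated near $y$ by $q^S$, for any $S \in \cS$ such that $\sigma \subset \sigma_S$. Tai's theorem says that $X^\Sigma$ is the normalised blow-up of $X^*$ along an ideal whose inverse image is a power of $\cI$. In particular, $\cI$ is ample relative to $p$.

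We say that a holomorphic map $F : \h_g \to V$ is \emph{adapted} if it has a Fourier expansion
\begin{equation*}
F(\tau) = \sum_{T \in \cT} a(T) q^T \qquad \text{with } a(T) \in V_T.
\end{equation*}
Let $M$ be the span of the $G_c$ in case (A), and $M = M_k$ in case (B).

\begin{lem} \label{lem adapted}
Every element of $M$ is adapted.
\end{lem}

\begin{proof}
Case (A) is visible on \eqref{def G}. In case (B), the indices $T$ are semidefinite by Koecher's principle. Moreover
\begin{equation*}
a(uTu^\tp) = \rho(u) a(T) \qquad (u \in \SL_g(\Z), \; u \equiv 1 \bmod n).
\end{equation*}
Let $W = \im T$, and assume that $s = \dim W < g$. The matrices $u$ as above which fix $W$ pointwise are Zariski dense in the pointwise stabiliser $H$ of $W$ in $\SL_g(\C)$. So $a(T)$ is invariant under $H$. The vectors of $V$ fixed by the unipotent radical of $H$ form the irreducible representation of $\GL(W) \times \GL(\C^g/W)$ with highest weights $(\nu_1, \ldots, \nu_s)$ and $(\nu_{s+1}, \ldots, \nu_g)$. As $\nu_g=0$, it contains a non-zero vector fixed by $\SL(\C^g/W)$ only if $\nu_{s+1}=0$, and in that case it equals $\Schur_\nu(W)$.
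\end{proof}

The Pl\"ucker coordinates of $\Phi_m$ and $\Psi_k$ are the determinants
\begin{equation} \label{def Delta}
\Delta = \det(F_1, \ldots, F_d) \qquad (F_j \in M).
\end{equation}

\begin{lem} \label{lem order}
Let $y$ and $\sigma$ be as above, and let $S \in \cS$ with $\sigma \subset \sigma_S$. Then $q^{-S}\Delta$ is holomorphic near $y$, and its value at $y$ is $q^{-S}(\tau) \Delta_Q(\tau)$, where
\begin{equation*}
\Delta_Q(\tau) = \lim_{t \to +\infty} \exp(2\pi t \varphi(Q)/\ell) \, \Delta(\tau+itQ).
\end{equation*}
\end{lem}

\begin{proof}
By Lemma \ref{lem adapted} and multilinearity, every index $S'$ in the Fourier expansion of $\Delta$ belongs to $\cS$. Hence $S'-S$ is non-negative on $\sigma$, so that $q^{S'-S}$ is regular on the toric variety of $\sigma$. Near $y$, the points of the torus have imaginary part in $K+\sigma$ for some compact set $K$ of positive definite matrices. The series for $q^{-S}\Delta$ therefore converges normally near $y$. Its value at $y$ is the limit along the path \eqref{eq y}, and $\langle Q, S \rangle = \varphi(Q)$.
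\end{proof}

\begin{lem} \label{lem criterion}
Assume that for all $\tau$ and $Q$ as in \eqref{eq y}, some determinant \eqref{def Delta} satisfies $\Delta_Q(\tau) \neq 0$. Then the map from $X$ to the Grassmannian extends to a morphism $f$ on $X^\Sigma$, with Pl\"ucker coordinates $\Delta_Q(\tau)$ at $y$. Moreover, no curve is contracted by both $f$ and $p$.
\end{lem}

\begin{proof}
Lemma \ref{lem order} gives the extension near the points \eqref{eq y}. It extends everywhere because the map is equivariant for a projective linear action of $\Sp_{2g}(\Z)$ on the Pl\"ucker space. In case (A) this is the theta transformation formula \cite{Igu72}, and in case (B) it holds because $\Gamma$ is normal.

For suitable integers $a \geqslant 1$ and $w$, the powers $\Delta^a$ are sections of $p^*L^w$. By Lemma~\ref{lem order} and the assumption, they generate $p^*L^w \otimes \cI^a$. Thus $f^*\mathcal{O}(a) \cong p^*L^w \otimes \cI^a$. By Tai's theorem, this bundle has positive degree on every curve contracted by $p$.
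\end{proof}

\section{Proof of Theorem \ref{thm 1}} \label{sec:proof 1}

In this section we are in case (A). We write $\Theta_a^{(h)}$ and $G_a^{(h)}$ for the theta functions and gradients of order $m$ in genus $h$. In genus $0$, there is a single theta function, equal to $1$. We first compute enough Pl\"ucker coordinates on the boundary.

\begin{lem} \label{lem limit}
Let $\tau$ and $Q$ be as in \eqref{eq y}. Let $v_1, \ldots, v_r \in \Z^r$ be linearly independent vectors for which $\sum_i v_i^\tp Q_3 v_i$ is minimal. For $a_1, \ldots, a_h, b_1, \ldots, b_r \in (\Z/m\Z)^h$, the determinant
\begin{equation} \label{eq special Delta}
\Delta = \det \bigl( G_{(a_1,0)}, \ldots, G_{(a_h,0)}, G_{(b_1,v_1)}, \ldots, G_{(b_r,v_r)} \bigr)
\end{equation}
satisfies
\begin{equation} \label{eq limit}
\Delta_Q(\tau) = \kappa \, \det \bigl( G^{(h)}_{a_1}(\tau_1), \ldots, G^{(h)}_{a_h}(\tau_1) \bigr) \prod_{i=1}^r \Theta^{(h)}_{b_i}\Bigl(\tau_1, \frac{\tau_2 v_i}{m}\Bigr),
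\end{equation}
where $\kappa \neq 0$ does not depend on the $a_j$ and $b_i$.
\end{lem}

\begin{proof}
Among $g$ independent vectors of $\Z^g$, there are $r$ whose projections to $\Z^r$ are independent. So $\varphi(Q) = \sum_i v_i^\tp Q_3 v_i$, and the standard basis of $\Z^h$ together with the vectors $(0,v_i)$ gives a $Q$-minimal family. Each $v_i$ is primitive by minimality. For every non-zero $x \in \Z^r$, there is thus an integral matrix $N$ sending $(0,v_i)$ to $(0,x)$. Lemma~\ref{lem separation} then shows that $v_i$ is the unique shortest vector for $Q_3$ in its class modulo $m$.

We now group the terms of \eqref{def G} according to their last $r$ coordinates. As $t \to +\infty$, we obtain
\begin{align*}
G_{(a,0)}(\tau+itQ) & \longrightarrow \begin{pmatrix} G_a^{(h)}(\tau_1) \\ 0 \end{pmatrix}, \\
\exp\Bigl(\frac{\pi t \, v_i^\tp Q_3 v_i}{m}\Bigr) G_{(b,v_i)}(\tau+itQ) & \longrightarrow e\Bigl(\frac{v_i^\tp \tau_3 v_i}{2m}\Bigr) \begin{pmatrix} * \\ \Theta_b^{(h)}(\tau_1, \tau_2 v_i/m) \, v_i \end{pmatrix}.
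\end{align*}
The limit matrix is block triangular, which gives \eqref{eq limit} with
\begin{equation*}
\kappa = \det(v_1, \ldots, v_r) \prod_{i=1}^r e\Bigl(\frac{v_i^\tp \tau_3 v_i}{2m}\Bigr). \qedhere
\end{equation*}
\end{proof}

We prove (a). By Lefschetz's theorem \cite[Chap.~4]{BL04}, the vectors $G_a^{(h)}(\tau_1)$ span $\C^h$, and the functions $\Theta_b^{(h)}(\tau_1, \cdot)$ have no common zero. So \eqref{eq limit} is non-zero for a suitable choice of the $a_j$ and $b_i$. Lemma \ref{lem criterion} provides the extension $\overline{\Phi}_m$, whose image is $Y_{g,m}$.

Suppose that $\overline{\Phi}_m$ contracts an irreducible curve. After applying an element of $\Sp_{2g}(\Z)$, this curve contains a disc consisting of points \eqref{eq y} with a fixed $Q$, possibly $Q=0$. By Lemma \ref{lem criterion}, $\tau_1$ is not constant on the disc, so that $h \geqslant 1$. On the other hand, by \eqref{eq limit}, the image of $\tau_1$ under the gradient map in genus $h$ is constant on the disc. For $h \geqslant 2$ this is impossible, since that map is an immersion \cite{GSM04, GSM06}.

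If $h=1$, then $r \geqslant 1$, and \eqref{eq limit} shows that the point $(\Theta_b^{(1)}(\tau_1, \tau_2v_1/m))_b$ of $\PP^{m-1}$ is constant. It lies on the elliptic normal curve $E_{\tau_1}$ of degree $m$ parametrised by the $\Theta_b^{(1)}(\tau_1, \cdot)$. Translations by $m$-torsion points act on $\PP^{m-1}$ by transformations which are independent of $\tau_1$. So the curves $E_{\tau_1}$ along the disc have $m^2$ points in common. As $m^2 > 2m$, a quadric containing one of them contains all of them. An elliptic normal curve of degree at least $4$ is an intersection of quadrics, so these curves coincide. Hence the $j$-invariant of $\tau_1$ is constant, a contradiction. Thus $\overline{\Phi}_m$ is finite.

We turn to (b). If $(g,m) \neq (2,4)$, then $\Phi_m$ is generically injective \cite{GSM04, GSM06}. So $\overline{\Phi}_m$ is finite and birational with normal source, and it is the normalisation of $Y_{g,m}$. To see that $Y_{g,m}$ is not normal, it suffices to find a non-zero tangent vector killed by $\overline{\Phi}_m$.

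Let $I$ be the identity matrix. For $Q$ close to $I$, the minimum in \eqref{def mu} is attained only by the standard basis $e_1, \ldots, e_g$, up to order and signs. Hence $I$ is interior to the maximal cone $\sigma_I$. Let $y_0$ be the corresponding torus fixed point. The local ring at $y_0$ consists of convergent series in the $q^S$, with $S$ integral and non-negative on $\sigma_I$. For such an $S \neq 0$, the trace $\langle I, S \rangle$ is a positive integer. The matrix $S_1 = e_1e_1^\tp$ is one of them and has trace $1$, so it is not a sum of two of them. Taking the coefficient of $q^{S_1}$ is therefore a non-zero tangent vector $\partial$ at $y_0$.

Near $y_0$, the Pl\"ucker coordinates of $\overline{\Phi}_m$ are
\begin{equation*}
q^{-I} \det(G_{c_1}, \ldots, G_{c_g}) = \sum_{w_j \equiv c_j \bmod m} \det(w_1, \ldots, w_g) \, q^{w_1w_1^\tp + \cdots + w_gw_g^\tp - I}.
\end{equation*}
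A term with exponent $S_1$ would give $\det(w_1, \ldots, w_g)^2 = \det(I+S_1) = 2$, which is absurd. So $\partial$ kills all these functions, and this proves (b).

For (c), let $Q$ be a positive definite form for which the minimum in \eqref{def mu} is attained by a unique system $B = (v_1, \ldots, v_g)$, up to order and signs. As above, $\sigma_{BB^\tp}$ is a maximal cone. Let $y_B$ be its torus fixed point. The Pl\"ucker coordinate of $\overline{\Phi}_m(y_B)$ with index $(c_1, \ldots, c_g)$ is the sum of $\det(w_1, \ldots, w_g)$ over the signed permutations $(w_j)$ of $(v_j)$ such that $w_j \equiv c_j \bmod m$. After division by $\det B$, it depends only on $B$ modulo $m$.

Assume that $g > (m+1)^2$, and consider the Euclidean lattice $\Z^g + \Z \cdot \frac{1}{m+1}(1, \ldots, 1)$. Its vectors outside $\Z^g$ have squared length at least $g/(m+1)^2 > 1$, so its shortest vectors are the $\pm e_j$. Writing them in a basis of the lattice gives a system $B$ as above with $\det B = \pm(m+1)$. Since $\SL_g(\Z) \to \SL_g(\Z/m\Z)$ is surjective, there is a matrix $B' \in \GL_g(\Z)$ congruent to $B$ modulo $m$. It is the unique minimal system of the form for which it is orthonormal. Then $\overline{\Phi}_m(y_B) = \overline{\Phi}_m(y_{B'})$. But $BB^\tp$ and $B'(B')^\tp$ have different determinants, so the two cones are inequivalent under $\GL_g(\Z)$, and $y_B \neq y_{B'}$.

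It remains to prove (d). Each of the three fans contains the cone \eqref{eq principal cone} in the last two variables. Fix $\tau$, and let $Q$ and $Q'$ be the points of this cone with $(p_1,p_2,p_3) = (2,2,1)$ and $(2,1,2)$. In each of the three compactifications, the paths $\tau+itQ$ and $\tau+itQ'$ have the same limit. The shortest vectors of $Q_3$ are $\pm(1,0)$ and $\pm(0,1)$, those of $Q'_3$ are $\pm(0,1)$ and $\pm(1,1)$, and they all have norm $3$. Choose a determinant \eqref{eq special Delta} with $v_1 = (0,1)$ and $v_2 = (1,1)$ such that $\Delta_{Q'}(\tau) \neq 0$. For $Q_3$, every vector congruent to $v_1$ modulo $m$ has norm at least $3$, and every vector congruent to $v_2$ has norm greater than $3$. As $\varphi(Q)=6$, we get $\Delta_Q(\tau) = 0$. So $\Phi_m$ has different limits along the two paths, and Theorem \ref{thm 1} is proved.

\section{Proof of Theorem \ref{thm 2}} \label{sec:proof 2}

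We are now in case (B), where no explicit forms are at hand. We construct forms with prescribed leading terms locally on $X^*$, and then use the ampleness of $L$.

Fix $\tau$ and $Q \neq 0$ as in \eqref{eq y}. Let $U$ be the group of matrices
\begin{equation*}
u = \begin{pmatrix} 1 & * \\ 0 & * \end{pmatrix} \in \SL_g(\Z), \qquad u \equiv 1 \bmod n,
\end{equation*}
with diagonal blocks of sizes $h$ and $r$. The group $\Gamma_h(n)$ acts freely on $\h_h$. So the stabiliser $\Gamma_1$ of the boundary point $\tau_1$ in $\Gamma$ is generated by translations and by the maps $\tau \mapsto u^\tp \tau u$ with $u \in U$. A holomorphic map $P : \h_g \to V$ thus has weight $\rho$ for $\Gamma_1$ as soon as it is a series in the $q^T$ and satisfies
\begin{equation} \label{eq equivariance}
P(u^\tp \tau' u) = \rho(u)^{-1} P(\tau') \qquad (u \in U, \; \tau' \in \h_g).
\end{equation}

\begin{lem} \label{lem Poincare}
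Let $(T_0,\xi_0)$ be a member of a $Q$-minimal family. There is a holomorphic map $P : \h_g \to V$ of weight $\rho$ for $\Gamma_1$ such that
\begin{equation} \label{eq leading P}
\lim_{t \to +\infty} \exp(2\pi t \langle Q, T_0 \rangle/n) \, P(\tau+itQ) = \xi_0.
\end{equation}
\end{lem}

\begin{proof}
After a change of basis of $\Z^r$, the lower right $r \times r$ block of $T_0$ is $\left(\begin{smallmatrix} B & 0 \\ 0 & 0 \end{smallmatrix}\right)$, with $B$ positive definite of size $s$. Put $W = \C^h + \im T_0 = \C^{h+s}$. Let $R \in \Z^{h \times s}$ be a matrix to be chosen below, and let
\begin{equation*}
T = \begin{pmatrix} T_1 & R/2 & 0 \\ R^\tp/2 & B & 0 \\ 0 & 0 & 0 \end{pmatrix},
\end{equation*}
where $T_1$ is a large integral multiple of the identity. Then $T \in \cT$ and $\im T = W$, so that $\xi_0 \in V_T$.

Let $U_T$ be the group of $u \in U$ such that $uTu^\tp = T$. Such a $u$ acts on $W \cap \Z^g$ with finite order and trivially modulo $n \geqslant 3$, hence trivially by Minkowski's lemma. So $U_T$ is the pointwise stabiliser of $W$ in $U$, and for $\xi \in V_T$ we may define
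\begin{equation*}
P = \sum_{u \in U/U_T} \rho(u) \xi \; q^{uTu^\tp}.
\end{equation*}
The indices $uTu^\tp$ are distinct, and the norm of $u|_W$ is $O(\tr(uTu^\tp)^{1/2})$. The coefficients therefore have polynomial growth, and the series converges normally on $\h_g$. It satisfies \eqref{eq equivariance}.

For $u \in U$, we have $\langle Q, uTu^\tp \rangle = \langle Q, uT_0u^\tp \rangle$, since both sides depend only on the lower right blocks. By Lemma \ref{lem separation}, this number is at least $\langle Q, T_0 \rangle$, with equality exactly when $(u-1)W \subset \C^h$. The cosets with this property are represented by the matrices
\begin{equation*}
u_x = \begin{pmatrix} 1 & nx & 0 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix} \qquad (x \in \Z^{h \times s}).
\end{equation*}
Hence the limit in \eqref{eq leading P} exists and equals $A\xi$, where
\begin{equation*}
A = \sum_{x \in \Z^{h \times s}} q^{u_xTu_x^\tp}(\tau) \, \rho(u_x) \in \operatorname{End}(V_T).
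\end{equation*}
It suffices to choose $R$ so that $A$ is invertible. The $\rho(u_x)$ are commuting unipotent operators, so the only eigenvalue of $A$ is $\alpha = \sum_x q^{u_xTu_x^\tp}(\tau)$. If $hs=0$, this sum has a single term and we are done.

Otherwise, put $D = 2nB$. Passing from $T$ to $u_xTu_x^\tp$ replaces $R$ by $R+xD$, and preserves both $B$ and $T_1 - \frac14 RB^{-1}R^\tp$. It follows that $\alpha$ is a non-zero multiple of $\vartheta_R(Z)$, where $Z$ consists of the first $s$ columns of $\tau_2/n$, and
\begin{equation*}
\vartheta_R(Z) = \sum_{R' \in R + \Z^{h \times s}D} e\Bigl( \frac12 \tr\bigl(\tau_1 R' D^{-1} (R')^\tp\bigr) + \tr\bigl((R')^\tp Z\bigr) \Bigr).
\end{equation*}
As $R$ varies, these series span the space of holomorphic functions on $\C^{h \times s}$ which are $\Z^{h \times s}$-periodic and satisfy
\begin{equation*}
\vartheta(Z+\tau_1x) = e\bigl( -\tr(\tau_1 x B x^\tp) - 2\tr(Bx^\tp Z) \bigr)^n \, \vartheta(Z) \qquad (x \in \Z^{h \times s}).
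\end{equation*}
These are the sections of the $n$th power of an ample line bundle on the abelian variety $(\C^h/(\Z^h+\tau_1\Z^h))^s$. Since $n \geqslant 2$, they have no common zero \cite[Chap.~4]{BL04}. So $\alpha \neq 0$ for some $R$, and we take $\xi = A^{-1}\xi_0$.
\end{proof}

Let $\cM$ be the direct image on $X^*$ of the vector bundle of modular forms of weight $\rho$ on $X$. This bundle is algebraic and the boundary of $X^*$ has codimension $g \geqslant 2$, so $\cM$ is a coherent analytic sheaf \cite{Ser66}. The global sections of $\cM \otimes L^k$ form the space $M_k$. As $L$ is ample, there is an integer $k_0$ such that these sections generate $\cM \otimes L^k$ for all $k \geqslant k_0$. For such $k$, the assumption of Lemma \ref{lem criterion} holds when $Q=0$.

Let $Q \neq 0$, and let $(T_j,\xi_j)_j$ be a $Q$-minimal family. Applying Lemma \ref{lem Poincare} to each member gives maps $P_1, \ldots, P_d$ such that
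\begin{equation} \label{eq det P}
\lim_{t \to +\infty} \exp(2\pi t \varphi(Q)/n) \det(P_1, \ldots, P_d)(\tau+itQ) = \det(\xi_1, \ldots, \xi_d) \neq 0.
\end{equation}
A small neighbourhood of $p(y)$ in $X^*$ meets $X$ in the quotient of an open subset of $\h_g$ by $\Gamma_1$ \cite{BB66}. So the $P_j$ define germs of sections of $\cM \otimes L^k$ at $p(y)$. They are combinations of elements of $M_k$ with coefficients holomorphic near $p(y)$. Consequently $\det(P_1, \ldots, P_d)$ is a finite combination of determinants \eqref{def Delta} with such coefficients. By \eqref{eq det P}, one of these determinants has $\Delta_Q(\tau) \neq 0$. Lemma \ref{lem criterion} now extends $\Psi_k$ to a morphism $\overline{\Psi}_k$ on $X^\Sigma$, for every $k \geqslant k_0$.

Finally, take $k$ so large that $L^{k-k_0}$ is very ample. Let $y, y' \in X^\Sigma$ with $p(y) \neq p(y')$. Choose a scalar form $\phi$ of weight $k-k_0$ which vanishes at $p(y)$ but not at $p(y')$. Choose also $F_1, \ldots, F_d \in M_{k_0}$ whose determinant $\Delta$ is a non-zero Pl\"ucker coordinate of $\overline{\Psi}_{k_0}(y')$. By Lemma \ref{lem order}, the Pl\"ucker coordinate
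\begin{equation*}
\det(\phi F_1, \ldots, \phi F_d) = \phi^d \Delta
\end{equation*}
of $\overline{\Psi}_k$ vanishes at $y$ but not at $y'$. Each fibre of $\overline{\Psi}_k$ is thus contained in a fibre of $p$. In particular $\overline{\Psi}_k$ is injective on $X$, and by Lemma \ref{lem criterion} it contracts no curve. It is therefore finite and birational onto its image. Since $X^\Sigma$ is normal, Theorem \ref{thm 2} follows.

\section{Some open questions}

Theorem \ref{thm 1} identifies $Y_{g,m}$ up to normalisation, but we have not determined its non-normal locus. We also do not know the least $g$ for which $\overline{\Phi}_m$ fails to be injective on the boundary. The proof of part (c) suggests a link with the possible indices of sublattices spanned by successive minima.

The bound $n \geqslant |\nu|+2$ enters only through Lemma \ref{lem separation}. For $3 \leqslant n < |\nu|+2$, two indices of a minimal family may be equivalent under the level subgroup, and their Fourier coefficients are then not independent. Is the normalised closure still toroidal in this range?

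Lastly, we saw that the cotangent bundle gives the classical compactification when $g=2$. For $g \geqslant 3$, is the perfect cone, the second Voronoi or the central cone fan equal to $\Sigma_\nu$ for some partition $\nu$?

\begin{thebibliography}{GSM06}

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, second edition, Cambridge University Press, 2010.

\bibitem[BB66]{BB66} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[BL04]{BL04} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fio11]{Fio11} A. Fiorentino, \emph{On a ring of modular forms related to the Theta gradients map in genus 2}, arXiv:1109.2362.

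\bibitem[Gru09]{Gru09} S. Grushevsky, \emph{Geometry of $\A_g$ and its compactifications}, in Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, Part 1, Amer. Math. Soc., 2009; arXiv:0711.0094.

\bibitem[GH11]{GH11} S. Grushevsky and K. Hulek, \emph{Principally polarized semi-abelic varieties of small torus rank, and the Andreotti--Mayer loci}, arXiv:1103.1858.

\bibitem[GSM04]{GSM04} S. Grushevsky and R. Salvati Manni, \emph{Gradients of odd theta functions}, J. Reine Angew. Math. \textbf{573} (2004); arXiv:math/0310085.

\bibitem[GSM06]{GSM06} S. Grushevsky and R. Salvati Manni, \emph{Theta functions of arbitrary order and their derivatives}, J. Reine Angew. Math. \textbf{590} (2006); arXiv:math/0412468.

\bibitem[Igu67]{Igu67} J.-I. Igusa, \emph{A desingularization problem in the theory of Siegel modular functions}, Math. Ann. \textbf{168} (1967), 228--260.

\bibitem[Igu72]{Igu72} J.-I. Igusa, \emph{Theta functions}, Springer, 1972.

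\bibitem[Koe60]{Koe60} M. Koecher, \emph{Beitr\"age zu einer Reduktionstheorie in Positivit\"atsbereichen. I}, Math. Ann. \textbf{141} (1960), 384--432.

\bibitem[Nam80]{Nam80} Y. Namikawa, \emph{Toroidal compactification of Siegel spaces}, Lecture Notes in Math. \textbf{812}, Springer, 1980.

\bibitem[Ser66]{Ser66} J.-P. Serre, \emph{Prolongement de faisceaux analytiques coh\'erents}, Ann. Inst. Fourier \textbf{16} (1966), 363--374.

\bibitem[Wei83]{Wei83} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. \textbf{343} (1983), 184--202.

\end{thebibliography}

\end{document}
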